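\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\CP}{\C\mathrm P}
\newcommand{\CH}{\C\mathrm H}
\newcommand{\RH}{\R\mathrm H}
\newcommand{\X}{\mathcal X}
\newcommand{\U}{\mathcal U}
\newcommand{\E}{\mathcal E}
\newcommand{\fa}{\mathfrak a}
\newcommand{\ri}{\mathrm i}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title[Complete hypersurfaces with two principal curvatures]{Complete hypersurfaces in $\CP^2$ and $\CH^2$ with two distinct principal curvatures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hypersurfaces in $\CP^2$ and $\CH^2$ with at most two distinct principal curvatures are known locally, near points where they are not Hopf. In this paper we remove this restriction and describe them globally. In $\CP^2$, the complete non-Hopf examples form, up to coverings, exactly two 2-parameter families of compact embedded hypersurfaces, diffeomorphic to $S^3$ and to $S^1\times S^2$. In $\CH^2$ there are exactly three compact families, one of them not embedded, and the other complete examples are diffeomorphic to $\R\times S^2$ or $\R^3$.
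\end{abstract}
\maketitle

\section{Introduction}

For $n\ge3$, a real hypersurface in $\CP^n$ or $\CH^n$ with $g\le2$ distinct principal curvatures at each point is an open subset of a homogeneous Hopf hypersurface, by theorems of Cecil and Ryan \cite{CR} and Montiel \cite{Mo}. Niebergall and Ryan \cite[Question 9.2]{NR} asked what happens for $n=2$. Ivey and Ryan \cite{IR}, and independently D\'iaz-Ramos, Dom\'inguez-V\'azquez and Vidal-Casti\~neira \cite{DDV}, found non-Hopf examples and proved that these account for every hypersurface with $g\le2$ near a point where it is not Hopf. Their results leave open what happens at the remaining points, and whether any of the examples is complete. We take up both questions here. They are linked, since every complete example turns out to have Hopf points.

We first show, in Theorem \ref{structure}, that a connected non-Hopf hypersurface with $g\le2$ lies in a single analytic hypersurface of cohomogeneity one. Theorem \ref{compact} then lists the compact examples. It contains the full classification of complete hypersurfaces in $\CP^2$, with explicit parameter ranges. In particular, geodesic spheres in both planes can be deformed through compact embedded non-Hopf hypersurfaces with $g=2$, which is impossible for $n\ge3$. Theorem \ref{noncompact} treats the noncompact examples.

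\begin{remark}
The description by curves in a section of a polar action, and the system \eqref{ode} below, are due to \cite{DDV}; an equivalent system appears in \cite{IR}. The local theory was extended to strongly 2-Hopf hypersurfaces in \cite{DDV2}. The study of invariant hypersurfaces through curves in an orbit space goes back to Hsiang and Lawson \cite{HL}, and Gorodski and Gusevskii \cite{GG} applied it to complete minimal hypersurfaces in $\CH^n$.
\end{remark}

Hypersurfaces will be connected, immersed and $C^\infty$. Completeness refers to the induced metric.

\section{Basic equations and known results}

The ambient space $\X$ is $\CP^2$ or $\CH^2$, with holomorphic sectional curvature $4c$, $c=\pm1$. The symbols $\sin_c,\cos_c,\tan_c,\cot_c$ denote circular functions if $c=1$ and hyperbolic functions if $c=-1$. As in \cite{NR}, a hypersurface $M$ has unit normal $\xi$, shape operator $A$ and structure vector $W=-J\xi$, and $\varphi$ is the tangential part of $J$. The Codazzi equation is
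\[
(\nabla_XA)Y-(\nabla_YA)X=c\bigl(\ip XW\varphi Y-\ip YW\varphi X+2\ip X{\varphi Y}W\bigr).
\]
A \emph{Hopf point} is a point where $W$ is principal, and $M$ is \emph{Hopf} if all its points are Hopf points. We use two results of Ivey and Ryan.

\begin{theorem}[{\cite[\S3]{IR}}]\label{hopf}
A Hopf hypersurface in $\X$ with $g\le2$ is an open subset of a geodesic sphere, a horosphere or a tube around $\CH^1$ (type A), or of the tube around $\RH^2$ of radius $r$ with $\coth r=\sqrt3$ (type B).
\end{theorem}

\begin{theorem}[{\cite[\S4]{IR}}]\label{local}
Let $p\in M$ and $\tilde p\in\tilde M$ be non-Hopf points of hypersurfaces with $g\le2$. If a linear isometry $T_pM\to T_{\tilde p}\tilde M$ carries $A$ to $\tilde A$ and $W$ to $\tilde W$, then $p$ and $\tilde p$ have congruent neighborhoods.
\end{theorem}

\begin{lemma}\label{umbilic}
A hypersurface in $\X$ with $g\le2$ has no umbilic point.
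\end{lemma}
\begin{proof}
At an umbilic point, the difference quotients of $A$ in a parallel frame have a repeated eigenvalue. Hence each $\nabla_XA$ has the form $\mu I+\nu E\otimes E$. These operators form a linear space, and $E\otimes E-F\otimes F$ has three distinct eigenvalues when $E,F$ are independent. So one vector $E$ serves for all $X$. A unit vector $Y$ orthogonal to $E$ and $W$ is then an eigenvector of every $\nabla_XA$, so
\[
\ip{(\nabla_WA)\varphi Y-(\nabla_{\varphi Y}A)W}{Y}=0.
\]
By the Codazzi equation this quantity equals $-c$, a contradiction.
\end{proof}

Thus there is a simple principal curvature $a$ and a double one $b$. We choose $\xi$, globally, so that $d:=a-b>0$. For a local unit $a$-eigenvector $E$, put
\[
k=\ip EW,\qquad s=|\varphi E|=\sqrt{1-k^2}.
\]
The Hopf points are those with $sk=0$. In type A we have $s=0$ and $bd+c=0$. In type B we have $k=0$, $b=-\sqrt3$ and $d=2/\sqrt3$.

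\section{Invariant hypersurfaces}

Give $\R^3$ the form $x_1y_1+x_2y_2+cx_3y_3$ and extend it to a Hermitian form on $\C^3$, so that $\X=\{\ip zz=c\}/S^1$. Let $\Sigma$ be the surface $\ip xx=c$ in $\R^3$ (its upper sheet if $c=-1$).

Let $\fa$ be a commutative algebra of self-adjoint operators on $\R^3$, containing $I$, such that $L\mapsto Lx$ is an isomorphism $\fa\to\R^3$ for some $x\in\Sigma$. Call such points $x$ \emph{regular}. An \emph{eigenvector} will mean a common real eigenvector $f$ of $\fa$. Up to scale there are between one and three of them. We write $v_f=\ip vf$.

If $x$ is not regular, then $(\fa x)^\perp$ is a nonzero invariant subspace of the positive definite space $x^\perp$, so it contains a spacelike eigenvector. Thus the nonregular points form the geodesics $x_f=0$ with $f$ spacelike. Fix a component $C$ of the regular set, and choose signs so that every $x_f$ is positive on $C$. The sides of $C$, without their vertices, are its \emph{edges}.

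Put $H=\exp(\ri\fa)/S^1$. If there is a spacelike eigenvector $f$, then $H$ is the product of the rotations about the complex line $z_f=0$ and a one-parameter group of isometries of that line. We call $H$ \emph{elliptic}, \emph{hyperbolic} or \emph{parabolic} according to the type of the latter group. In the elliptic case, which is the only one for $c=1$, we take $\fa$ to be the diagonal matrices. In the hyperbolic and parabolic cases there is just one edge. If there is no spacelike eigenvector, each element of $\fa$ has a single eigenvalue and $C=\Sigma$; we then call $H$ \emph{nilpotent}. These are the polar actions of cohomogeneity two \cite{PT,BD}. In each case $H\times C$ maps diffeomorphically onto the union of the 2-dimensional orbits.

Consider a curve $\gamma$ in $C$, given by $x(t)$, with orthonormal frame $T,N$ and curvature $b$:
\begin{equation}\label{frenet}
x'=T,\qquad T'=bN-cx,\qquad N'=-bT.
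\end{equation}
Define $K,G\in\fa$ by $Kx=-N$ and $Gx=-T$. Since they are self-adjoint and commute,
\begin{gather}
\begin{gathered}
KN=-cx+\alpha N+\beta T,\qquad KT=GN=\beta N+\lambda T,\\
GT=-cx+\lambda N+\delta T,
\end{gathered}\label{KG}\\
\beta^2+\lambda^2-\alpha\lambda-\beta\delta=c\label{constraint}
\end{gather}
for some functions $\alpha,\beta,\lambda,\delta$. The hypersurface $H\cdot\gamma$ has normal $N$ and structure vector $W=-\ri N$. For $Y\perp x$, the derivative of its normal along $\ri Y$ is $-\ri KY$. Hence $AT=bT$, and on the span of $\ri N,\ri T$ the operator $A$ has matrix
\[
S=\begin{pmatrix}\alpha&\beta\\ \beta&\lambda\end{pmatrix}.
\]
By \eqref{constraint}, the eigenvalues of $S$ are distinct.

\begin{defn}
A \emph{profile} is a maximal curve in $C$ whose curvature $b$ is the smaller eigenvalue of $S$. An end of a profile is \emph{orthogonal} if it has finite length and meets an edge at a right angle. An orthogonal end at which $d$ has a positive limit is a \emph{cap}. A profile is \emph{closed} if both of its ends are caps.
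\end{defn}

Profiles solve an analytic second-order equation. A profile is determined, up to reversing $t$, by one of its normal vectors, and $H\cdot\gamma$ has $g=2$. We will see in Lemma \ref{caps} that $H\cdot\gamma$ extends analytically over the 1-dimensional orbit at a cap. Let $M_\gamma$ be the immersed hypersurface $H\times\gamma$ with these orbits added. It is complete exactly when each end of $\gamma$ is a cap or has infinite length. We call $\gamma$ \emph{non-Hopf} if $M_\gamma$ is not a Hopf hypersurface.

\begin{prop}\label{localmodel}
Each non-Hopf point of a hypersurface with $g\le2$ has a neighborhood congruent to an open subset of some $H\cdot\gamma$, with $\gamma$ a profile.
\end{prop}
\begin{proof}
At the given point set $\alpha=b+dk^2$, $\beta=dsk\ne0$ and $\lambda=b+ds^2$, and solve \eqref{constraint} for $\delta$. Choose any orthonormal frame $x,N,T$ with $x\in\Sigma$. Then $Kx=-N$, $Gx=-T$ and \eqref{KG} define commuting self-adjoint operators, and $I,K,G$ span an algebra $\fa$ as above. Apply Theorem \ref{local} to the profile with normal $N$ at $x$.
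\end{proof}

\section{The non-Hopf case}

We now state our results, deferring the proofs to Sections \ref{hopfpoints}--\ref{noncpt}.

\begin{theorem}\label{structure}
Let $M$ be a hypersurface in $\X$ with $g\le2$ that is not Hopf. After an isometry of $\X$, the immersion factors through a local isometry $M\to M_\gamma$ for a non-Hopf profile $\gamma$. The Hopf points of $M_\gamma$ form at most two 1-dimensional and three 2-dimensional orbits. If $M$ is complete, then $M_\gamma$ is complete and $M$ covers it.
\end{theorem}

When $H$ is elliptic, let $o=(0,0,1)$, and use polar coordinates
\[
x=(\sin_cr\cos\psi,\ \sin_cr\sin\psi,\ \cos_cr)
\]
on $C$. The orbit added at a cap is a circle in one of the complex lines $z_j=0$; call it a \emph{core circle}. Radii of core circles are measured from $o$.

\begin{theorem}\label{compact}
Let $H$ be elliptic and $\gamma$ non-Hopf. Then $M_\gamma$ is complete if and only if it is compact. Up to congruence, the compact $M_\gamma$ are the following, with one hypersurface for each choice of parameters.

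\smallskip\noindent In $\CP^2$:
\begin{enumerate}
\item For $0<r<\pi/2$ and $0<\bar d<\tan r$, an embedded $S^3$. Its core circles lie in the two lines through $o$. The larger has radius $r$, and $d=\bar d$ along the smaller.
\item For $0<\bar r<r<\pi/2$, an embedded $S^1\times S^2$. Its core circles lie in the line $z_1=0$ and have radii $\bar r$ and $r$.
\end{enumerate}
In $\CH^2$, for certain functions $R$ and $\Psi$ with $0\le R(r)<r$ and $\Psi(r)\to\pi/2$ as $r\to\infty$:
\begin{enumerate}\setcounter{enumi}{2}
\item For $r>0$ and $0<\bar d<\tanh r$, an embedded $S^3$ with $A$ positive definite. Its larger core circle has radius $r$, and $d=\bar d$ along that circle.
\item For $R(r)<\bar r<r$, an embedded $S^1\times S^2$. Its core circles lie in the line $z_1=0$ and have radii $\bar r$ and $r$.
\item For $r_0>0$ and $\pi/4\le\psi_0<\Psi(r_0)$, an immersed $S^3$ that is not embedded. The point of its profile farthest from $o$ is $(r_0,\psi_0)$.
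\end{enumerate}
The only repetition in this list is that $(\bar r,r)$ and $(\frac\pi2-r,\frac\pi2-\bar r)$ give congruent hypersurfaces in \textup{(2)}.
\end{theorem}

In (1) and (3), the limiting value $\bar d=\tan_cr$ gives the geodesic sphere of radius $r$.

\begin{theorem}\label{noncompact}
Let $c=-1$ and let $\gamma$ be non-Hopf.
\begin{enumerate}
\item If $H$ is hyperbolic, $M_\gamma$ is complete if and only if $\gamma$ is closed, and it is then diffeomorphic to $\R\times S^2$. The values $(a,b)$ at the caps of closed profiles form an open subset of $\{|a|<2,\ b<a\}$. For each $a$ this set contains all sufficiently negative $b$.
\item If $H$ is parabolic, a complete $M_\gamma$ has exactly one cap with $a=2$, and is determined up to congruence by the value $b\in(-\infty,2)\setminus\{1\}$ there. There are real constants $b_1\le b_2\le1$ such that a value $b$ gives a complete $\R\times S^2$ if $b<b_1$, an incomplete hypersurface if $b_1\le b<b_2$, and a complete $\R^3$ if $b\ge b_2$.
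\item If $H$ is nilpotent, there is exactly one $M_\gamma$ up to congruence. It is complete and diffeomorphic to $\R^3$.
\end{enumerate}
\end{theorem}

\begin{corollary}
A complete hypersurface in $\CP^2$ with $g\le2$ is a geodesic sphere or covers one of the compact embedded hypersurfaces \textup{(1), (2)} of Theorem \ref{compact}. A complete non-Hopf hypersurface in $\CH^2$ with $g\le2$ covers an $M_\gamma$ diffeomorphic to $S^3$, $S^1\times S^2$, $\R\times S^2$ or $\R^3$, and all four types occur.
\end{corollary}

\begin{remark}
The thresholds $R,\Psi,b_1,b_2$ are defined in the proofs by means of the profile equation. We do not obtain them in closed form, and we do not determine the boundary of the open set in Theorem \ref{noncompact}(1).
\end{remark}

\section{Profile curve calculations}

\subsection{The principal curvatures}
Along a profile, write $E=-\ri(kN+sT)$ with $k=\cos\phi$ and $s=\sin\phi$, allowing $s$ either sign for the moment. Then
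\[
\alpha=b+dk^2,\quad\beta=dsk,\quad\lambda=b+ds^2,
\]
and \eqref{constraint} becomes
\begin{equation}\label{betadelta}
\beta\delta=d^2s^4+bd(2s^2-1)-c.
\end{equation}
Differentiating $Kx=-N$ gives $K'=(K-b)G$. Hence
\begin{gather*}
\alpha'=\beta(\alpha+\lambda-3b),\qquad\beta'=\beta^2+\lambda^2+b(\alpha-2\lambda)+c,\\
\lambda'=\beta(\lambda+2b)+\delta(\lambda-b).
\end{gather*}
Substitute these in
\begin{gather*}
b'=s^2\alpha'-2sk\beta'+k^2\lambda',\qquad d'=\alpha'+\lambda'-2b',\\
(a-b)\phi'=sk(\lambda'-\alpha')+(k^2-s^2)\beta',
\end{gather*}
and use $k\delta(\lambda-b)=s\beta\delta$ with \eqref{betadelta}. The result is
\begin{equation}\label{ode}
\begin{gathered}
b'=-3csk,\qquad\phi'=b+\frac{c(1-3s^2)}d,\\
kd'=s(d^2+bd-c+6ck^2).
\end{gathered}
\end{equation}
In particular $|b'|\le3/2$. If $s=0$ at some time, then \eqref{betadelta} gives $bd+c=0$. This is an equilibrium of \eqref{ode}, and the hypersurface is of type A. On all other profiles we may take $s>0$ throughout.

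For an eigenvector $f$ we have $Kf=\kappa_ff$ with $\kappa_f=-N_f/x_f$. By \eqref{KG}, $(K-b)(kT-sN)=csx$. Pairing this with $f$ shows that
\begin{equation}\label{neq}
b\ne\kappa_f\quad\text{at every point of a non-Hopf profile.}
\end{equation}

\subsection{The angle equation}
Fix an eigenvector $f$. Let $E_1$ be the unit vector in the direction of $\nabla x_f$ on $C$, and put $\chi=x_f/|\nabla x_f|$. Then $f$ is proportional to $E_1+c\chi x$. Choose a unit vector $E_2\perp E_1$ and an angle $\theta$ so that
\[
N=\cos\theta\,E_1+\sin\theta\,E_2,\qquad T=-\sin\theta\,E_1+\cos\theta\,E_2.
\]
Since $\nabla_{E_1}E_1=0$ and $\nabla_{E_2}E_1=-c\chi E_2$, we have $b=c\chi\cos\theta-\theta'$.

Let $L_j\in\fa$ satisfy $L_jx=E_j$. Then $L_1f=f/\chi$ and $L_2f=0$, so
\begin{gather*}
L_1E_1=cx+(\chi^{-1}-c\chi)E_1,\qquad L_1E_2=L_2E_1=-c\chi E_2,\\
L_2E_2=cx-c\chi E_1+\eta E_2.
\end{gather*}
Here $\eta=\operatorname{tr}L_2$ is the logarithmic derivative along $E_2$ of the area element of the orbits. In the basis $E_1,E_2$, the matrix $S$ becomes $c\chi\cos\theta\,I-B$, where
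\[
B=\begin{pmatrix}\chi^{-1}\cos\theta&-c\chi\sin\theta\\-c\chi\sin\theta&\eta\sin\theta\end{pmatrix}.
\]
Writing $\lambda_+$ for the larger eigenvalue, the profile equation is therefore
\begin{equation}\label{angle}
\theta'=\lambda_+(B).
\end{equation}
The eigenvalues of $B$ differ by $d$. Note that $\lambda_+$ is at least each diagonal entry, and increases strictly with each of them when $\sin\theta\neq0$.

Suppose $f$ is a spacelike unit vector. Let $\rho$ be the distance to the geodesic $x_f=0$, and let $u$ be arclength along that geodesic at the foot point, increasing in the direction $E_2$. Then
\begin{equation}\label{fermi}
\chi=\tan_c\rho,\quad\eta=\frac{h(u)}{\cos_c\rho},\quad\rho'=-\sin\theta,\quad u'=\frac{\cos\theta}{\cos_c\rho}.
\end{equation}
Here $h$ is the logarithmic derivative of the length of the Killing field on the complex line $z_f=0$. With a suitable origin for $u$, it equals $2\cot_c2u$, $2\tanh2u$ or $\pm2$ in the elliptic, hyperbolic and parabolic cases respectively. Reversing $t$ reverses $u$ and changes the sign of $h$.

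If $f$ is timelike and $E_2$ points in the direction of increasing $\psi$, then
\begin{equation}\label{polar}
\chi=\coth r,\quad\eta=\frac{2\cot2\psi}{\sinh r},\quad r'=-\sin\theta,\quad\psi'=\frac{\cos\theta}{\sinh r}.
\end{equation}
If $f$ is null, then $\chi=1$. In the nilpotent case we also have $\eta=0$, because $L_2f=0$, and \eqref{angle} reads
\begin{equation}\label{nil}
\theta'=\tfrac12\bigl(\cos\theta+\sqrt{1+3\sin^2\theta}\bigr).
\end{equation}

\begin{lemma}\label{unimodal}
Along a profile, either $\theta\equiv\pi$, so that $x_f$ is constant and $H\cdot\gamma$ is of type A, or $\theta$ stays in $(-\pi,\pi)$ and crosses $0$ and $\pm\pi/2$ only upward. In the latter case $x_f$ has at most one critical point. It is a maximum, and $b=c\chi-\chi^{-1}$ there. On a non-Hopf profile, $k$ vanishes only at these maxima.
\end{lemma}
\begin{proof}
We have $\lambda_+(B)=0$ at $\theta=\pi$, $\lambda_+(B)=\chi^{-1}$ at $\theta=0$, and $\det B<0$ at $\theta=\pm\pi/2$. Since $x_f'=-|\nabla x_f|\sin\theta$, this gives all but the last statement. If $k=0$, then $\beta=0$ and $\lambda^2-\alpha\lambda=c$. The vector $f=N+\lambda x$ then satisfies $Gf=0$ and $Kf=(\alpha-\lambda)f$. So it is an eigenvector, and $x_f'=T_f=0$.
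\end{proof}

In the elliptic case each coordinate $x_j$ thus has total variation at most $2\sup x_j$. So profiles contained in a fixed bounded set have uniformly bounded length.

\subsection{Ends}
\begin{lemma}\label{ends}
At an end of finite length, $x,T,N,b$ have limits, and the limit point lies on $\partial C$.
\begin{enumerate}
\item If the limit point lies on $x_f=0$, then $\lim N_f\le0$.
\item If $d$ stays bounded, the end is orthogonal.
\item At an orthogonal end, $a\to-h\sin\theta$ with $\sin\theta=\pm1$. At a cap, $s\to0$.
\item At a non-orthogonal end on an edge, $|\lim b|\le|h|$.
\end{enumerate}
\end{lemma}
\begin{proof}
The limits exist by \eqref{frenet}, because $|b'|\le3/2$. The limit point is not in $C$, by maximality. If it lies on $x_f=0$, then $\chi\to0$ and $\cos\theta\to\lim N_f$. Also $\lambda_+(B)=c\chi\cos\theta-b$ is bounded and is at least $\chi^{-1}\cos\theta$. This proves (1).

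If $\lim N_f<0$, then $\chi^{-1}\cos\theta\to-\infty$, so $d\to\infty$. On an edge we also get $\lambda_+(B)\to h\sin\theta$, which proves (4). At a vertex, $\lim N_f\ne0$ for one of the two sides, so (2) follows.

At an orthogonal end, l'H\^opital's rule gives $\chi^{-1}\cos\theta\to\lim\theta'=-\lim b$. So $S$ tends to $\operatorname{diag}(b,-h\sin\theta)$ in the basis $E_1,E_2$, while $N\to\pm E_2$. This proves (3).
\end{proof}

A \emph{cap datum} consists of a point on an edge, a unit vector $N$ tangent to the edge there, and a number $b<a:=-h$, where $u$ is taken to increase in the direction $N$.

\begin{lemma}\label{caps}\
\begin{enumerate}
\item Each cap datum is the cap of exactly one profile, which depends continuously on it. Near a cap, the closure of $H\cdot\gamma$ is an analytic hypersurface.
\item If a profile ends in a cap, then nearby profiles end in caps with nearby data.
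\item Fix the point and the vector $N$ of a cap datum. If $b$ is sufficiently negative, the profile is closed with both caps on the same edge. Its second cap tends to the given point as $b\to-\infty$.
\end{enumerate}
\end{lemma}
\begin{proof}
Orient the profile toward the edge, so that $0<\theta<\pi$, and put $y=\cot\theta$. By \eqref{angle} and \eqref{fermi},
\begin{equation}\label{graph}
u_\rho=-\frac y{\cos_c\rho},\qquad y_\rho=(1+y^2)\,\lambda_+\!\begin{pmatrix}y/\chi&\chi\\ \chi&\eta\end{pmatrix}.
\end{equation}
Set $w=\chi^2$ and $\zeta=y/\chi$, so that $\eta=h(u)\sqrt{1+cw}$. The eigenvalue in \eqref{graph} is $\zeta+wQ$, where
\[
Q=\frac2{\zeta-\eta+\sqrt{(\zeta-\eta)^2+4w}}.
\]
Since $\chi_\rho=1+cw$, the system becomes
\[
u_w=-\frac\zeta{2\sqrt{1+cw}},\qquad\zeta_w=\frac{\zeta^3-c\zeta+(1+w\zeta^2)Q}{2(1+cw)}.
\]
This is a regular analytic system at $w=0$, provided that $\zeta>h(u)$. At an orthogonal end, $\zeta\to-b$ and $\zeta-h\to d$. Thus caps correspond exactly to such initial values. The functions $u$ and $w$ extend to $H$-invariant analytic functions on $\X$ near the cap. On the line $z_f=0$ the gradient of $w$ vanishes and that of $u$ does not. So the equation $u=u(w)$ defines an analytic hypersurface. This proves (1) and (2).

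For (3), let $b_0$ be the initial curvature, and magnify by $|b_0|$. As $|b-b_0|\le3t/2$, the magnified curve approaches a unit circle leaving the edge orthogonally. So the profile ends on the same edge, after length $O(1/|b_0|)$, with $b=b_0+o(1)$. By Lemma \ref{ends}(3),(4), this end is a cap.
\end{proof}

\begin{lemma}\label{infinite}
Suppose that a non-Hopf profile is defined for all $t\ge0$ and that $H$ is not nilpotent. Then $H$ is parabolic and $h\equiv2$.
\end{lemma}
\begin{proof}
For $c=1$ all profiles have finite length, so let $c=-1$. Use \eqref{fermi}, and suppose $h\not\equiv2$. By Lemma \ref{unimodal}, $\theta$ eventually stays in one open quadrant. If $\cos\theta>0$ there, then $\theta'\ge\cos\theta$ forces $\theta\to\pi/2$ and $\rho'\to-1$, which is impossible. So eventually $\cos\theta<0$ and $u$ decreases.

Suppose first that $\pi/2<\theta<\pi$. Then $\rho$ decreases and $\int^\infty\sin\theta\,dt<\infty$. Hence $u\to-\infty$ and $h\to-2$. For large $t$ the diagonal entries of $B$ are negative, and
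\[
\det B=\sin\theta\Bigl(\frac{|h\cos\theta|}{\sinh\rho}-\tanh^2\!\rho\,\sin\theta\Bigr)
\]
is positive for $\theta$ in a fixed interval $(\pi-\epsilon,\pi)$. There $\theta'<0$. So $\sin\theta$ is bounded away from zero, a contradiction.

Thus $-\pi<\theta<-\pi/2$, and $\rho$ increases. If $h\le0$ for large $t$, then
\[
\theta'\ge\lambda_+\!\begin{pmatrix}-\chi^{-1}&\chi\sin\theta\\ \chi\sin\theta&0\end{pmatrix}>0.
\]
Both $\chi$ and $|\sin\theta|$ then increase. So $\theta'$ has a positive lower bound, which is absurd.

Hence $h>0$ for large $t$, and $u$ decreases to a limit $u_\infty\ge0$. Suppose that $h(u_\infty)$ is finite. From $\theta'\ge\eta\sin\theta$ we get $(\log|\sin\theta|)'\ge h(u)u'$, so $|\sin\theta|$ is bounded away from zero. Then $\rho\to\infty$, $\chi\to1$ and $\eta\to0$. Now \eqref{angle} approaches \eqref{nil}, and again $\theta'$ has a positive lower bound for large $t$.

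The only possibility left is that $H$ is elliptic and $u\to0$. For the edge $x_1=0$ this says that $x_2/x_3\to0$. The same argument for the other edge gives $x_1/x_3\to0$. But then the profile converges to $o$, so it has finite length.
\end{proof}

\section{Hopf points}\label{hopfpoints}

\begin{proof}[Proof of Theorem \ref{structure}]
Let $\U$ be the nonempty open set of non-Hopf points, and put $Z=\varphi E$. On $\U$, Proposition \ref{localmodel} applies and $Z=sT$. So \eqref{ode} gives
\begin{equation}\label{grad}
\begin{gathered}
\nabla b=-3ckZ,\qquad\nabla k=-\Bigl(b+\frac{c(1-3s^2)}d\Bigr)Z,\\
k\nabla d=(d^2+bd-c+6ck^2)Z.
\end{gathered}
\end{equation}
These identities persist on $\overline\U$. By Theorem \ref{hopf}, each component of $M\setminus\overline\U$ is of type A or B. We claim that no such component comes arbitrarily close to a point $p\in\overline\U$.

Suppose $s(p)\ne0$. Then type A is excluded near $p$, and so is type B unless $k(p)=0$. In that case \eqref{grad} gives $d^2+bd-c=0$ at $p$, whereas $d^2+bd-c=1/3$ in type B. So type B is excluded as well.

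Suppose $s(p)=0$, which excludes type B near $p$. Put $P=bd+c$ and $F=s^2+P^2$. Near $p$, \eqref{grad} gives $|\nabla F|\le\mathrm{const}\cdot F$ on $\overline\U$, while $F\equiv0$ on the type A components. So the inequality holds on a neighborhood of $p$. If $P(p)=0$, Gronwall's lemma gives $F\equiv0$ near $p$, contrary to $p\in\overline\U$. Hence $P(p)\ne0$, which excludes type A.

This proves the claim. Thus $\overline\U$ is open, and so $\overline\U=M$.

Next we examine the zeros of $s$. On $\U$, \eqref{KG} gives
\[
\nabla_TZ=k\phi'\,T,\qquad\nabla_{JT}Z=s\lambda W-s\delta\,JT.
\]
As we approach a point $p$ with $s(p)=0$, both $k\phi'$ and $-s\delta$ tend to $kP/d\ne0$, by \eqref{betadelta} and \eqref{ode}. Since $T$ and $JT$ span $W^\perp$, the operator $\nabla Z$ at $p$ restricts to a nonzero multiple of the identity on $W^\perp$. So the zero set of the section $Z$ of $W^\perp$ is a smooth 1-dimensional submanifold. Its complement $M^*=\{s\ne0\}$ is therefore connected.

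On $M^*$ the field $T=Z/s$ is smooth up to sign. So are
\[
\alpha=\ip{AW}W,\quad\beta=-\ip{AW}{JT},\quad\lambda=\ip{AJT}{JT},\quad\delta=\ip{\nabla_{JT}JT}T.
\]
Lift a point of $M^*$ to $x\in\C^3$, and lift $\xi,T$ to horizontal vectors $N,T$. Define operators $K,G$ on $\C^3$ by $Kx=-N$, $Gx=-T$ and \eqref{KG}. The real span of $I,K,G$ is independent of the choices and varies smoothly with the point. It is locally constant on the dense set $\U$, so it is a single algebra $\fa$ on all of $M^*$.

The orbits of the corresponding group $H$ are tangent to $M^*$. By continuity, the horizontal lifts of the integral curves of $T$ satisfy \eqref{frenet}, so these curves are $H$-translates of profiles. Thus $M^*$ lies locally in hypersurfaces $H\cdot\gamma$, with $H$ fixed.

A non-Hopf profile is not periodic, by Lemma \ref{unimodal}. So the unit normal maps $H\times\gamma$ injectively into the unit tangent bundle of $\X$, and different profiles have disjoint images. As $M^*$ is connected, only one profile occurs, and we obtain a local isometry $M^*\to H\times\gamma$.

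Finally, let $s(p)=0$. The parameter $t$ has gradient of length one on $M^*$, so it has a finite limit at $p$. Since $s\to0$, this limit is an end of $\gamma$. Since $d\to d(p)>0$, Lemma \ref{ends}(2) shows that the end is a cap. By Lemma \ref{caps}, the local isometry extends over $p$.

The statement about Hopf points follows from Lemma \ref{unimodal}. The last statement holds for any local isometry from a complete manifold to a connected one.
\end{proof}

The proof shows that a non-Hopf $M_\gamma$ determines $H$. Also, $M_\gamma$ is invariant under complex conjugation. So, for a fixed $H$, we need only consider congruences that normalize $H$. In the elliptic case these act on $C$ by permuting coordinates.

\section{Compact hypersurfaces}

In this section $H$ is elliptic, and $\E_j$ is the edge $x_j=0$. At an orthogonal end on $\E_1$, at distance $r$ from $o$, the normal is either \emph{outward} (away from $o$) or \emph{inward}. Taking upper signs for the outward case,
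\[
\kappa_2=\mp\cot_cr,\qquad\kappa_3=\pm c\tan_cr,\qquad a=\kappa_2+\kappa_3.
\]
Since $\kappa_2\kappa_3=-c$, at such an end we have $x_2'=x_3'=0$ and
\begin{equation}\label{second}
\begin{gathered}
x_2''=N_2(b-\kappa_3),\qquad x_3''=N_3(b-\kappa_2),\\
bd+c=-(b-\kappa_2)(b-\kappa_3).
\end{gathered}
\end{equation}
By Lemma \ref{unimodal}, a coordinate that begins by decreasing continues to do so. Using $b<a$, we obtain the following for a profile that starts from a cap on $\E_1$.
\begin{itemize}
\item[(a)] If the cap is outward, $x_2$ decreases throughout.
\item[(b)] If $c=-1$ and the cap is outward, or if $c=1$ and the cap is inward, $x_3$ decreases throughout.
\end{itemize}

The frame $T,N$ keeps its orientation along a profile. So if both caps of a closed profile lie on $\E_1$, one is outward and the other inward, and $M_\gamma\cong S^1\times S^2$. If the caps lie on $\E_1$ and $\E_2$, both are outward or both are inward, and $M_\gamma\cong S^3$. In this case $x_3$ cannot decrease from both ends. So by (b), both caps are outward if $c=1$, and both are inward if $c=-1$.

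\begin{lemma}\label{compare}
Let $\gamma_1,\gamma_2$ start from outward caps at the same point of $\E_1$, with $\gamma_1$ having the greater initial curvature. Then they do not end at the same point of $\E_1$. If both end in caps on $\E_2$, then the radius and the value of $d$ at the final cap are greater for $\gamma_1$.
\end{lemma}
\begin{proof}
Use the coordinates $\rho,u$ based on $\E_2$, so that $u=0$ on $\E_1$. By (a), the profiles are graphs $u_1(\rho),u_2(\rho)$ satisfying \eqref{graph}. Put $D=u_1-u_2$.

The function $h=2\cot_c2u$ is strictly decreasing. So at a critical point of $D$ with $D>0$, \eqref{graph} gives $D_{\rho\rho}>0$. Thus $D$ has no positive local maximum. Now $D$ tends to zero at the starting point, and is positive near it by the formula for $x_2''$ in \eqref{second}. It follows that $D>0$ and $D_\rho\le0$ wherever both graphs are defined. This proves the first assertion and the inequality of radii. It also gives $\zeta_1\ge\zeta_2$. Since $d=\zeta-h(u)$ at a cap on $\E_2$, the inequality for $d$ follows.
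\end{proof}

\begin{lemma}\label{limit}
Suppose that a sequence of closed profiles lies in a bounded set, and that their initial and final cap data converge to cap data at two distinct points. Then the limiting data are the caps of one closed profile.
\end{lemma}
\begin{proof}
By Lemma \ref{caps}, the initial and final arcs of a small fixed length converge. On the arc between them, each $x_j$ is at least the smaller of its two end values, by Lemma \ref{unimodal}. So these middle arcs lie in a compact subset of $C$, and their lengths are bounded. Continuous dependence on initial conditions finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{compact}]
By Lemma \ref{infinite}, $M_\gamma$ is complete if and only if $\gamma$ is closed, that is, if and only if $M_\gamma$ is compact. We determine the closed profiles. As $|b'|\le3/2$, bounded initial curvatures give bounded final curvatures in each application of Lemma \ref{limit} below.

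\smallskip
\emph{Both caps on one edge.} We may take this edge to be $\E_1$. Start at the outward cap, of radius $r$. By (a) the profile is embedded, and its other cap has radius $\bar r<r$. By Lemma \ref{compare}, it is determined by $r$ and $\bar r$.

Fix $r$. By Lemma \ref{caps}, there is a largest interval $(-\infty,b_*)$, with $b_*\le a$, of initial curvatures for which the profile closes on $\E_1$. On this interval $\bar r$ is continuous and injective, and it tends to $r$ as $b\to-\infty$. So it decreases to a limit $R(r)\in[0,r)$.

At the final cap, $x_2''\ge0$ and $N_2<0$. Hence $b\le\kappa_3$ and $d\ge\cot_c\bar r$ there. If both $b_*<a$ and $R(r)>0$ held, Lemma \ref{limit} would show that the profile for $b_*$ closes on $\E_1$. By Lemma \ref{caps}(2) this would contradict the maximality of the interval. So either $b_*=a$, and there are no other initial curvatures, or $R(r)=0$, and every $\bar r<r$ has been attained. In either case the radii that occur are exactly those with $R(r)<\bar r<r$.

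If $c=1$, the value $b=-\cot r<a$ gives the circle about $o$, which ends on $\E_2$. So $b_*<a$ and $R(r)=0$. This gives (2) and (4). Exchanging $x_2$ and $x_3$ accounts for the repetition in (2).

\smallskip
\emph{Caps on different edges, $c=1$.} Take the edges to be $\E_1$ and $\E_2$, with radii $r$ and $\bar r$, and let $\bar d$ be the value of $d$ at the second cap. Both caps are outward, and the profile is embedded by (a). The circle about $o$ has initial curvature $-\cot r$, and for it $\bar r=r$ and $\bar d=\tan r$.

By Lemma \ref{compare}, any other such profile has $\bar r\ne r$. Exchanging the edges if necessary, assume $\bar r<r$. The same lemma shows that $\bar d<\tan r$, and that $r$ and $\bar d$ determine the profile.

For existence, let $(b_*,-\cot r]$ be the largest such interval of initial curvatures for which the profile closes on $\E_2$. It is nontrivial and bounded, by Lemma \ref{caps}. As $b$ decreases to $b_*$, both $\bar r$ and $\bar d$ decrease. The final curvature $-2\cot2\bar r-\bar d$ stays bounded, so $\lim\bar r>0$. If also $\lim\bar d>0$, Lemmas \ref{limit} and \ref{caps}(2) would contradict maximality. So $\bar d$ takes every value in $(0,\tan r)$, which gives (1).

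\smallskip
\emph{Caps on different edges, $c=-1$.} Both caps are inward. At an inward cap, $b=\coth r$ gives the circle about $o$.

Consider any inward cap datum on $\E_1$ with $b>\coth r$, or equivalently $0<d<\tanh r$. We show that its profile is closed. By \eqref{second}, $bd+c<0$ at the cap, so the profile is non-Hopf and initially $\phi'<0$. As $s'=k\phi'$ and $s$ increases from zero, initially $k<0$.

By \eqref{neq}, $b>\kappa_3>-1$ throughout. At a critical point of any $x_j$ we would have $b=-\chi-\chi^{-1}\le-2$. So there is none, and $k<0$ throughout. Thus $x_1$ increases, $x_3$ decreases by \eqref{second}, and the profile is embedded and of finite length. By \eqref{ode}, $d'<0$ whenever $d\ge3$, so $d$ is bounded. The end is therefore orthogonal. It lies on $\E_2$, with inward normal, at a radius $\bar r<r$.

There $x_3''\ge0$ and $N_3<0$, so \eqref{second}, with the indices $1$ and $2$ exchanged, gives $b\le\coth\bar r<a$. Hence the end is a cap. Moreover $b'<0$, and $b\ge\kappa_3=\tanh\bar r$ at the end, so $A$ is positive definite. This gives (3).

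It remains to treat closed profiles with $b<\coth r$ at both caps. By \eqref{second}, $x_3$ increases from both ends, so it has a maximum at some point $(r_0,\psi_0)$. There $N$ points away from $o$. An embedded arc from $\E_1$ to $\E_2$ with inward caps would have $N$ pointing everywhere into the bounded region that it cuts off. So these profiles are not embedded.

Now take any $(r_0,\psi_0)$, and solve \eqref{angle}, \eqref{polar} with $\theta=0$ there. Along the forward half of this profile $r$ decreases, so the half has finite length. Say that it \emph{turns back} if $\theta$ exceeds $\pi/2$ at some time. If the half ends in an inward cap, then $\theta\to\pi$, so it turns back.

Conversely, suppose it turns back. From then on $\psi$ decreases, so the limit point has $x_2=0$ and $\lim\psi<\pi/2$. We have
\[
N_2=\cos\theta\cosh r\sin\psi+\sin\theta\cos\psi,
\]
and $\lim N_2\le0$ by Lemma \ref{ends}. If the limit point were $o$, the curve would arrive radially, with $\theta\to\pi/2$, giving $\lim N_2>0$. So it lies on $\E_2$ and $\theta\to\pi$. This is an orthogonal end with inward normal. At the starting point $b\le-2<\kappa_3$, so \eqref{neq} gives $b\le\tanh r<a$ at the end. The end is therefore a cap.

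We claim that, for fixed $r_0$, the values $\psi_0$ for which the forward half turns back form an interval $(0,\Psi(r_0))$, possibly empty. They form an open set. Regard $\omega=\cos\theta$ and $\psi$ as functions of $r$, so that
\[
\omega_r=\lambda_+(B),\qquad\psi_r=-\cot\theta/\sinh r.
\]
The function $\Lambda=\lambda_+(B)$ is nondecreasing in $\eta$. It is locally Lipschitz in $\omega$ up to $\omega=1$, because
\[
\Lambda=\frac\omega\chi+\frac{\chi^2(1-\omega^2)}{\Lambda-\eta\sqrt{1-\omega^2}}.
\]
Compare two halves that start with $\psi_1<\psi_2$, as $r$ decreases. While $\psi_1<\psi_2$ we have $\eta_1>\eta_2$, and hence $\omega_1\le\omega_2$. So $\psi_2-\psi_1$ does not decrease, and the inequalities persist. If the second half turns back, then so does the first, since it cannot end earlier on $\psi=\pi/2$ and can reach $\psi=0$ only by turning back. This proves the claim.

For fixed $\psi_0$ and $r_0\to\infty$, the equations converge on bounded time intervals to \eqref{nil} and $\psi'=0$. The solution of \eqref{nil} with $\theta(0)=0$ exceeds $\pi/2$ in finite time. Hence $\Psi(r_0)\to\pi/2$.

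The backward half is the mirror image of the forward half for $\pi/2-\psi_0$. Up to this reflection we may assume $\psi_0\ge\pi/4$. Both halves then turn back exactly when $\psi_0<\Psi(r_0)$. This gives (5).
\end{proof}

\section{Noncompact hypersurfaces}\label{noncpt}

\begin{proof}[Proof of Theorem \ref{noncompact}]
In the hyperbolic and parabolic cases $H\cong S^1\times\R$, and the circle factor collapses at a cap. So two caps give $\R\times S^2$, while one cap and one infinite end give $\R^3$. Since $h=2\tanh2u$ in the hyperbolic case, (1) follows from Lemmas \ref{caps} and \ref{infinite}.

For (2), orient the profile so that $h\equiv2$. By Lemma \ref{infinite} its backward end has finite length. If $M_\gamma$ is complete, this end is a cap with $\theta\to-\pi/2$ and $a=2$. A forward cap would have $a=-2$. Translations in $u$ are induced by isometries normalizing $H$, so the initial value $b<2$ determines $M_\gamma$ up to congruence. At the cap $bd+c=-(b-1)^2$, so the profile is non-Hopf exactly when $b\ne1$.

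Suppose $1<b<2$, and let $f_0$ be the null eigenvector. By \eqref{KG}, at the cap $\kappa_{f_0}$ is a root of $\kappa^2-a\kappa-c$, so it equals $1$. By \eqref{neq}, $b>\kappa_{f_0}\ge-1$ along the whole profile. By Lemma \ref{unimodal}, $\rho$ then has no critical point. So the profile never returns to the edge, and its forward end is infinite.

In general, $(\rho,\theta)$ satisfies an autonomous system in the strip $\rho>0$, $|\theta|<\pi$. Its trajectory $\Gamma_b$ begins as $\theta=-\pi/2-b\rho+o(\rho)$. Suppose that $\Gamma_{\tilde b}$ has a finite forward end. Since $\theta'\le3\sin\theta$ for $\theta\ge\pi/2$, the final value of $\theta$ is less than $\pi$. So the profile meets the edge transversally. As $|b'|\le3/2$, nearby profiles also have finite forward ends.

Together with the axis $\rho=0$, the trajectory $\Gamma_{\tilde b}$ bounds a region in which $\rho$ is bounded and $|\theta|$ is bounded away from $\pi$. For $b<\tilde b$, the trajectory $\Gamma_b$ starts inside this region and cannot leave it. Along $\Gamma_b$ we have $\int|\sin\theta|\,dt<\infty$, and only a finite time is spent in $|\theta|\le\pi/4$. So $\Gamma_b$ has a finite end too. Thus the values of $b$ with a finite forward end form an open interval $(-\infty,b_2)$. It is nonempty by Lemma \ref{caps}(3), and $b_2\le1$.

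If $\Gamma_{\tilde b}$ ends in a cap and $b<\tilde b$, compare the two descending parts at equal values of $\rho$. Then $\cot\theta$, and hence $\zeta$, is greater on $\Gamma_b$. By Lemma \ref{ends}(1), the end of $\Gamma_b$ is orthogonal. Its value of $d=\zeta-2$ is at least that of $\Gamma_{\tilde b}$, so it is a cap. By Lemma \ref{caps}, the closed profiles therefore correspond to a nonempty open interval $(-\infty,b_1)$ with $b_1\le b_2$. This proves (2).

In the nilpotent case there are no edges, so both ends of every profile are infinite. As $H\cong\R^2$, the hypersurface $M_\gamma$ is complete and diffeomorphic to $\R^3$. The right side of \eqref{nil} is positive on $(-\pi,\pi)$, so along every non-Hopf profile $\theta$ runs through this whole interval. The pair $(A,W)$ depends, up to isometry, only on $\theta$. By Theorem \ref{local} and analyticity, any two of these hypersurfaces are congruent. This proves (3).
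\end{proof}

\end{document}
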